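\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\word}[1]{\emph{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\seq}{\subseteq}
\newcommand{\les}{\preccurlyeq}
\newcommand{\df}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\den}{den}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The type of a {\L}ukasiewicz unification problem]{The type of a {\L}ukasiewicz unification problem with one, finitely many, or arbitrarily many variables}
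\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbadini and Spada proved that {\L}ukasiewicz unification is nullary when problems may use $m\geq 2$ variables and solutions may use $n\geq 2$, and they left the case $n=1$ open. We prove that in this case the type is infinitary. We also compute the type of individual problems from the geometry of their dual polyhedra. The classification is complete for $n=1$ and for unbounded $n$. For finite $n\geq 2$ we show that a problem is nullary as soon as one of its exact components has dimension greater than $n$, is not simply connected, or has non-trivial rational homology.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

To unify two terms modulo an equational theory is to find a substitution under which they become provably equal. Solutions are compared by instantiation, and the \emph{unification type} records how many maximally general solutions are needed to account for all the others. One may suffice (unitary type), or finitely many (finitary), or infinitely many (infinitary). It may also happen that all of them together do not suffice (nullary). We refer to \cite{BS} for the general theory and to \cite{Ghi} for its algebraic formulation.

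This paper deals with infinite-valued {\L}ukasiewicz logic. Marra and Spada \cite{MS} showed that its type is nullary, by means of the problem
\begin{equation}\label{eq:problem}
x_1\lor x_2\lor\lnot x_1\lor\lnot x_2\approx 1,
\end{equation}
whose models form the boundary $\B$ of the unit square. Their argument uses solutions in more and more variables. Abbadini, Di Stefano and Spada \cite{ADS} then proved that the type is infinitary or nullary in each fragment with at least two variables.

Abbadini and Spada \cite{AS} introduced separate bounds, $m$ on the variables of the problem and $n$ on those of the solutions. Let us call the resulting type the \word{$(m,n)$-type}. Their main theorem says that it is nullary for $m,n\geq 2$, again because of \eqref{eq:problem}. They listed the type in all other cases except $m\geq2$, $n=1$, which they posed as an open problem.

We settle this case, and we extend their theorem from the single problem \eqref{eq:problem} to a large class of problems. The models of a problem in $m$ variables form a rational polyhedron in $[0,1]^m$. This contains finitely many disjoint connected polyhedra, its \emph{exact components}, which are the parts that unifiers can reach. They go back to Je\v{r}\'abek \cite{Jer1,Jer2} and Cabrer \cite{Cab1}, and are defined in Section~\ref{s:polyhedra}.

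\begin{mtheorem}
The $(m,1)$-type of {\L}ukasiewicz logic is infinitary for every $m\geq2$. Moreover, consider any unifiable problem in $m$ variables, with exact components $P_1,\dots,P_c$, and allow at most $n$ variables in its solutions.
\begin{enumerate}[\upshape(1)]
\item Let $n=1$. If every $P_i$ is $\Z$-homeomorphic to an interval $[0,r_i]$ with $r_i\in[0,1]\cap\Q$, the problem is unitary or finitary. Otherwise it is infinitary.
\item Let $2\leq n<\aleph_0$. If every $P_i$ is contractible and $n\geq m$, the problem is unitary or finitary. If some $P_i$ has dimension greater than $n$, or is not simply connected, or has non-zero reduced rational homology, the problem is nullary.
\item Let $n=\aleph_0$. If every $P_i$ is contractible, the problem is unitary or finitary. Otherwise it is nullary.
\end{enumerate}
In the three cases described as unitary or finitary, there are exactly $c$ maximal unifiers up to equivalence.
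\end{mtheorem}

The table of $(m,n)$-types in \cite{AS} can now be completed. The new entry is in bold.
\begin{center}
\begin{tabular}{|r|ccc|}
\hline
 & $n=0$ & $n=1$ & $n\geq2$\\
\hline
$m=0$ & unitary & unitary & unitary\\
$m=1$ & finitary & finitary & finitary\\
$m\geq2$ & finitary & \textbf{infinitary} & nullary\\
\hline
\end{tabular}
\end{center}
\medskip

Since $\B$ is its own exact component and is not simply connected, item (2) contains the theorem of \cite{AS}. It also shows that even the empty problem in $m$ variables is nullary when $2\leq n<m$. Item (3) shows that, without a bound on $n$, no problem is infinitary.

Items (1) and (3) cover all problems, but item (2) does not. It leaves undecided some problems whose components are all simply connected, rationally acyclic and of dimension at most $n$. There is no such gap when $m\leq4$ and $n\geq m$ (Corollary~\ref{c:four}). In particular, the type of every problem in two variables is determined for every $n$.

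The paper is organised as follows. Sections~\ref{s:unification} and~\ref{s:polyhedra} translate unification into geometry. They also derive an extension lemma from the description of projective MV-algebras by Cabrer and Mundici \cite{CM} and Cabrer \cite{Cab2}. The first half of each of (2) and (3) is a direct consequence of that description.

Section~\ref{s:one} treats $n=1$, where unifiers are paths. The difficulty is to rule out nullarity for \emph{every} problem. We show that a path which admits no folding has only finitely many generalisations. We then show that, outside intervals, every path can be generalised to one of this kind, by making its two ends incompatible either geometrically or arithmetically.

Section~\ref{s:squeeze} follows the strategy of \cite{AS}: squeeze a unifier into a proper part of its domain, and use the free space to make it more general. We give a squeezing construction that works for arbitrary codomains. In Section~\ref{s:loops} the loop space plays the part that the universal cover plays in \cite{MS,ADS,AS}. The obstruction to maximality then comes from an argument of Serre \cite{Ser}.

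\section{Unification}\label{s:unification}

We work modulo the equational theory $E$ of MV-algebras. A \word{unification problem} is a finite set $X$ of variables together with a finite set of equations in these variables. A \word{unifier} is a substitution $\sigma$, from $X$ to the terms over a finite set $Y$ of variables, that turns each of these equations into a consequence of $E$. We write $\tau\les\sigma$, and call $\sigma$ \word{more general} than $\tau$, if some substitution $\theta$ satisfies $\tau(x)\approx_E\theta(\sigma(x))$ for all $x\in X$.

Two unifiers are \word{equivalent} if each is more general than the other. A unifier $\sigma$ is \word{maximal} in a given set of unifiers if every member of that set above $\sigma$ is equivalent to $\sigma$.

Fix $n\leq\aleph_0$ and a unifiable problem, and consider its unifiers with $|Y|\leq n$. This preordered set, and with it the problem, is \word{nullary} if some element lies below no maximal one. Otherwise it is \word{unitary}, \word{finitary} or \word{infinitary}, according as the number of maximal elements up to equivalence is one, finite and greater than one, or infinite. The $(m,n)$-type is the worst type of a problem with $|X|\leq m$, where the order from best to worst is unitary, finitary, infinitary, nullary. These conventions agree with \cite[Section~2]{AS}.

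\section{{\L}ukasiewicz logic and exact polyhedra}\label{s:polyhedra}

Write $I\df[0,1]$. All norms are supremum norms. A \word{polyhedron} is a finite union of simplices in some $\R^m$. It is \word{rational} if these can be chosen with rational vertices. A \word{$\Z$-map} between rational polyhedra is a continuous, piecewise affine map with finitely many pieces, each with integer coefficients. A \word{$\Z$-homeomorphism} is a bijective $\Z$-map whose inverse is a $\Z$-map.

We use the duality of \cite[Theorem~3.4]{MS} in the form given in \cite[Sections~2 and~3]{AS}. A problem in $m$ variables corresponds to the rational polyhedron $B\seq I^m$ of its models. Its unifiers in $k$ variables correspond to the $\Z$-maps $I^k\to B$. Finally, $\tau\les\sigma$ holds if and only if $\tau=\sigma\alpha$ for some $\Z$-map $\alpha$ between the domains.

Let $U_n(B)$ be the preordered set of $\Z$-maps $I^k\to B$ with $k$ finite and $k\leq n$. When $n$ is finite, composing with a projection shows that each of them is equivalent to one with domain $I^n$.

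For $x\in\Q^m$, let $\den x$ be the least common denominator of its coordinates, and put $\wt x\df(\den x)(x,1)\in\Z^{m+1}$. A rational simplex with vertices $v_i$ is \word{regular} if the $\wt v_i$ are part of a basis of $\Z^{m+1}$. It is \word{strongly regular} if, in addition, the numbers $\den v_i$ have greatest common divisor $1$. A triangulation is regular if its simplices are.

The following facts are standard; see \cite[Chapters~2 and~3]{Mun} and \cite[Section~3]{AS}.

\begin{lemma}\label{l:standard}
Let $Q$ be a rational polyhedron.
\begin{enumerate}[\upshape(a)]
\item Given finitely many rational polyhedra in $Q$, there is a regular triangulation of $Q$, of arbitrarily small mesh, in which they are subcomplexes. One may also require that a given $\Z$-map on $Q$ be affine on each simplex, and send it into a simplex of a given rational triangulation of the codomain.
\item Let $f$ assign to each vertex $v$ of a regular triangulation of $Q$ a rational point with $\den f(v)\mid\den v$. Then the extension of $f$ that is affine on each simplex is a $\Z$-map.
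\item A $\Z$-map $\eta$ sends rational polyhedra to rational polyhedra, and $\den\eta(x)$ divides $\den x$ for every rational $x$.
\item If $x$ is a rational point of a regular simplex with vertices $v_i$, then $\wt x$ is a combination of the $\wt v_i$ with non-negative integer coefficients. In particular, integer points of the simplex are vertices.
\item Every $\Z$-map from a rational polyhedron $A\seq Q$ to a cube $I^M$ extends to a $\Z$-map $Q\to I^M$.
\end{enumerate}
\end{lemma}

(Item (e) follows from (a) and (b) by sending the vertices outside $A$ to $0$.)

Let $Q^*$ be the set of those $x\in Q$ that, for every $N\geq1$, are limits of rational points of $Q$ with denominator coprime to $N$. This set is closed. By Lemma~\ref{l:standard}(c), a $\Z$-map $Q\to B$ sends $Q^*$ into $B^*$. The next two lemmas restate, in the form we need, ideas from \cite{Jer1,Jer2,Cab1}.

\begin{lemma}\label{l:star}
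For every regular triangulation of $Q$, the set $Q^*$ is the union of the strongly regular simplices.
\end{lemma}
\begin{proof}
Let $T$ be strongly regular, with vertices $v_i$ of denominators $d_i$, and let $x=\sum\lambda_iv_i$ lie in its relative interior. For a large prime $q$, round the numbers $\lambda_iq/d_i$ down and correct the error by B\'ezout's identity. This gives integers $a_i\geq0$ such that $\sum a_id_i=q$ and $a_id_i-\lambda_iq$ is bounded independently of $q$. The points $\sum(a_id_i/q)v_i$ have denominator dividing $q$ and converge to $x$. Hence $T=T^*\seq Q^*$.

Conversely, let $N$ be the product of the denominators of all vertices. By Lemma~\ref{l:standard}(d), a simplex containing a point of denominator coprime to $N$ is strongly regular. The union of the strongly regular simplices is closed, so it contains $Q^*$.
\end{proof}

\begin{definition}
A rational polyhedron $P\seq I^m$ is \word{exact} if it is connected, contains an integer point, and satisfies $P^*=P$. The \word{exact components} of a rational polyhedron $B\seq I^m$ are the connected components of $B^*$ that contain an integer point.
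\end{definition}

By Lemma~\ref{l:star} and its proof, exact components are exact. Also, $P^*=P$ holds precisely when the maximal simplices of a regular triangulation of $P$ are strongly regular.

\begin{lemma}\label{l:components}
The set $U_n(B)$ is the disjoint union of the sets $U_n(P)$, where $P$ ranges over the exact components of $B$. Elements of different summands are incomparable.
\end{lemma}
\begin{proof}
We have $(I^k)^*=I^k$. So the image of a $\Z$-map $I^k\to B$ is a connected subset of $B^*$ containing an integer point. If $\tau\les\sigma$, the image of $\tau$ is contained in that of $\sigma$.
\end{proof}

The next theorem was proved for collapsible polyhedra in \cite{CM}, and in general as the main theorem of \cite{Cab2}. Section~\ref{s:one} needs only the collapsible case.

\begin{theorem}[Cabrer--Mundici, Cabrer]\label{t:retract}
If $P\seq I^m$ is exact and contractible, there is a $\Z$-map $r\colon I^m\to P$ that is the identity on $P$.
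\end{theorem}

Such an $r$ is a greatest element of $U_n(P)$ for all $n\geq m$, since $\tau=r\tau$ for every $\tau\in U_n(P)$.

\emph{From now on, $P\seq I^m$ is an exact polyhedron.}

We shall use the weighted complexes of \cite{CM,Cab1}. Let $\nabla$ be a regular triangulation of $P$ and $K$ a finite abstract simplicial complex with vertex set $V$. A \word{labelling} of $K$ is a function $\phi\colon V\to P\cap\Q^m$ that sends the vertices of each simplex into a single simplex of $\nabla$. Realise $K$ in $I^V$ by placing the vertex $v$ at $e_v/\den\phi(v)$, where the $e_v$ are the standard basis vectors. This is a regular triangulation of a rational polyhedron $K^\phi$. By Lemma~\ref{l:standard}(b), $\phi$ induces a $\Z$-map $\widehat\phi\colon K^\phi\to P$.

The device of adding vertices with coprime denominators, in the following proof, is taken from \cite{Cab2}.

\begin{lemma}[Extension lemma]\label{l:extension}
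Let $A_1,\dots,A_l$ be contractible rational polyhedra, and let $\eta_i\colon A_i\to P$ be $\Z$-maps.
\begin{enumerate}[\upshape(a)]
\item There are $\Z$-maps $\Theta\colon I^M\to P$ and $\beta_i\colon A_i\to I^M$ with $\eta_i=\Theta\beta_i$ for all $i$.
\item If the $A_i$ are pairwise disjoint subsets of $I^n$, the $\eta_i$ have a common extension to a $\Z$-map $I^n\to P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose regular triangulations $\Delta_i$ of $A_i$ such that $\eta_i$ maps each simplex affinely into a simplex of $\nabla$. Take their disjoint union, and label each vertex $v$ of $\Delta_i$ by $\eta_i(v)$. Add a vertex labelled by an integer point of $P$, and join it to each $\Delta_i$ by a path of new edges. Since $P$ is connected, we can choose these paths and label their vertices so as to obtain a labelling $\phi$. The resulting complex is contractible.

For each maximal simplex $R$ of this complex, attach a cone over $R$ with a new apex. Choose a maximal simplex $T$ of $\nabla$ containing the labels of $R$. The relative interior of $T$ is open in $P=P^*$. So we can label the apex by a point of $T$ whose denominator is coprime to those of the labels of $R$.

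Call the final complex $K$. It is still contractible, and its maximal simplices are the cones. Therefore $K^\phi$ is exact and contractible, and Theorem~\ref{t:retract} gives a retraction $r\colon I^V\to K^\phi$. Put $\Theta\df\widehat\phi\, r$.

The inclusion of $\Delta_i$ in $K$ sends a vertex $v$ to a point of denominator $\den\eta_i(v)$, which divides $\den v$. Hence it induces a $\Z$-map $\beta_i\colon A_i\to K^\phi$. The maps $\Theta\beta_i$ and $\eta_i$ are affine on simplices and agree on vertices, so they are equal.

(b) Extend the union of the $\beta_i$ to $I^n$ by Lemma~\ref{l:standard}(e), and compose with $\Theta$.
\end{proof}

\section{Rigid paths}\label{s:one}

In this section a \word{path} is a $\Z$-map $I\to P$.

\begin{definition}
A path $\sigma$ is \word{rigid} if $\alpha$ is surjective whenever $\sigma=\mu\alpha$ for a path $\mu$ and a $\Z$-map $\alpha\colon I\to I$.
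\end{definition}

A $\Z$-map $\alpha\colon I\to I$ sends $\{0,1\}$ into itself, so it is surjective unless $\alpha(0)=\alpha(1)$. We may replace $\alpha$ by $1-\alpha$ and reverse $\mu$. Hence every non-rigid path can be written as
\begin{equation}\label{eq:fold}
\sigma=\mu\alpha,\qquad \alpha(0)=\alpha(1)=0,\qquad \alpha(I)\seq[0,a]\ \text{ for some rational } a<1.
\end{equation}
In particular, a path with distinct endpoints is rigid.

\begin{lemma}\label{l:finite}
A rigid path $\sigma$ lies below only finitely many paths, all with the same image as $\sigma$. Consequently, it lies below a maximal element of $U_1(P)$ with that image.
\end{lemma}
\begin{proof}
Let $L$ bound the norms of the slopes of $\sigma$, and let $\sigma=\mu\alpha$. Since $\alpha$ is surjective, $\mu$ and $\sigma$ have the same image.

Suppose that $\mu(t)=z+tw$ on a non-degenerate interval $J$. By surjectivity, there is a non-degenerate interval that $\alpha$ maps affinely into $J$ with a slope $j\neq0$. There the slope of $\sigma$ is $jw$. As $j$ is an integer, $\|w\|\leq L$, and therefore $\|z\|\leq L+1$.

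So the pieces of $\mu$ belong to a finite set of affine maps that depends only on $L$. Two distinct affine maps agree in at most one point. Thus the possible break points of $\mu$ also form a finite set, and there are only finitely many possibilities for $\mu$.
\end{proof}

We now need a supply of rigid paths, even when $P$ has only one integer point. The idea is to follow $P$ from an integer point for as long as it looks like an initial segment of $I$, and then to examine how a path can continue.

For non-zero $v,w\in\Z^m$, say that $w$ \word{divides} $v$ if $v=jw$ for a positive integer $j$. A non-zero integer vector is \word{primitive} if its coordinates have greatest common divisor $1$.

\begin{definition}
A \word{stem} is a $\Z$-homeomorphism $\iota\colon[0,s]\to S\seq P$, with $s$ rational and $0\leq s<1$, such that $\iota([0,s))$ is open in $P$. Its \word{base} is the integer point $o\df\iota(0)$, and its \word{tip} is $p\df\iota(s)$.

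An \word{exit} of the stem is a vector $u\in\Z^m$ such that $p-su\in\Z^m$ and $p+\eps u\in P\setminus S$ for all sufficiently small $\eps>0$.

The stem is \word{obstructed} if for every non-zero $v\in\Z^m$ there is an exit $u$ such that no exit divides both $u$ and $v$.
\end{definition}

Every integer point of $P$ carries a trivial stem, with $s=0$. If $u$ is an exit and $b>s$ is a rational number close enough to $s$, we obtain an injective $\Z$-map $\rho_u\colon[0,b]\to P$ by setting
\[
\rho_u(t)\df\iota(t)\quad(t\leq s),\qquad \rho_u(t)\df p+(t-s)u\quad(t\geq s).
\]

\begin{lemma}\label{l:stem}
If $P$ is not $\Z$-homeomorphic to an interval $[0,r]$ with $r\in I\cap\Q$, then it has an obstructed stem.
\end{lemma}
\begin{proof}
Fix a regular triangulation $\nabla$ of $P$. We consider only stems whose image $S$ is a subcomplex of $\nabla$; the trivial stems are among them. Call a maximal simplex $T$ of $\nabla$ \word{outgoing} if $p\in T$ and $T\not\seq S$. Put $d\df\den p=\den s$.

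\emph{Step 1: finding exits.} Let $T$ be outgoing. Take a point $y$ in its relative interior with $\den y$ coprime to $d$; such points are dense in $T$. Let $u_0$ be the primitive vector pointing from $p$ to $y$.

Write $1=a_1d+a_2\den y$ with $a_1,a_2\in\Z$. Then $z\df a_1d\,p+a_2(\den y)\,y$ is an integer point on the line through $p$ and $y$. So $p=z+s'u_0$ for some $s'\in\Q$, and $\den s'=d$ because $u_0$ is primitive. Hence there is an integer $\ell_0$, coprime to $d$, with $\ell_0s-s'\in\Z$. It follows that $\ell u_0$ is an exit for every positive $\ell\equiv\ell_0\pmod d$.

\emph{Step 2: two kinds of obstruction.} Suppose that there are two outgoing simplices, or one of dimension at least $2$. Then Step~1 gives exits on two different rays from the origin. One of these rays does not contain a given $v$, so the stem is obstructed.

Suppose instead that the only outgoing simplex is an edge, and that its primitive direction $u_0$ is not an exit. Given $v$, use the Chinese remainder theorem to choose a positive $\ell\equiv\ell_0\pmod d$ coprime to the greatest common divisor of the coordinates of $v$. The only vector that can divide both $v$ and the exit $\ell u_0$ is $u_0$. Again the stem is obstructed.

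\emph{Step 3: a maximal stem.} Choose a stem whose image $S$ is maximal among the finitely many possible subcomplexes. By hypothesis $S\neq P$. Since $P$ is connected and $S\setminus\{p\}$ is open, there is an outgoing simplex. By Step~2, we may assume that it is unique, that it is an edge $T$, and that its primitive direction $u_0$ is an exit.

Let $p+(s_1-s)u_0$ be the other vertex of $T$. It is not in $S$, because $S\setminus\{p\}$ is open and misses the relative interior of $T$. Extend $\iota$ to $[0,s_1]$ by $\iota(t)\df p+(t-s)u_0$. As $u_0$ is a primitive exit, the extension is a $\Z$-homeomorphism onto $S\cup T$. As $T$ is a maximal simplex and the only outgoing one, $\iota([0,s_1))$ is open in $P$.

The maximality of $S$ now forces $s_1\geq1$. The integer point $\iota(1)$ must be a vertex of $T$, so $s_1=1$. By hypothesis $S\cup T\neq P$. By connectedness, $\iota(1)$ therefore belongs to a maximal simplex other than $T$. The trivial stem at $\iota(1)$ thus has two outgoing simplices, and is obstructed.
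\end{proof}

Fix a stem. Let $\theta\colon[0,a]\to P$ be a $\Z$-map with $\theta(0)=o$ whose image is not contained in $S$. Put
\[
t_\theta\df\max\{t\mid\theta([0,t])\seq S\}.
\]
Since $S\setminus\{p\}$ is open, $\theta(t_\theta)=p$. Let $v_\theta\in\Z^m$ be the right derivative of $\theta$ at $t_\theta$. As $S$ is a polyhedron, $p+\eps v_\theta\in P\setminus S$ for all small $\eps>0$.

If $s>0$, let $k_\theta$ be the left derivative of $\iota^{-1}\theta$ at $t_\theta$. It is a non-negative integer. It is not zero, because a $\Z$-map cannot be constant on a non-degenerate interval with the non-integer value $s$. If $s=0$, put $k_\theta\df1$.

\begin{lemma}\label{l:first-exit}
Let $\theta$ be as above.
\begin{enumerate}[\upshape(a)]
\item If $k_\theta=1$, then $v_\theta$ is an exit.
\item If $\theta=\mu\alpha$ for a path $\mu$ and a $\Z$-map $\alpha$ with $\alpha(0)=0$, then $k_\mu$ divides $k_\theta$ and $v_\mu$ divides $v_\theta$.
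\end{enumerate}
\end{lemma}
\begin{proof}
(a) We must check that $p-sv_\theta\in\Z^m$. This is clear if $s=0$. Otherwise, the affine piece of $\iota^{-1}\theta$ to the left of $t_\theta$ shows that $s-t_\theta\in\Z$. The affine piece of $\theta$ to the right of $t_\theta$ shows that $p-t_\theta v_\theta\in\Z^m$.

(b) The path $\mu$ starts at $o$ and leaves $S$. The set $\alpha([0,t_\theta])$ is an interval starting at $0$ that $\mu$ maps into $S$, so it lies in $[0,t_\mu]$. For $t$ slightly larger than $t_\theta$ we have $\theta(t)\notin S$, and so $\alpha(t)>t_\mu$. Hence $\alpha(t_\theta)=t_\mu$, and the right derivative $j_+$ of $\alpha$ at $t_\theta$ is a positive integer. The chain rule gives $v_\theta=j_+v_\mu$. If $s>0$, it also gives $k_\theta=j_-k_\mu$, where $j_-$ is the left derivative of $\alpha$ at $t_\theta$.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $\eta\colon[0,a]\to P$, with $a<1$, be a $\Z$-map that starts at $o$ and leaves $S$. Let $u$ be an exit such that no exit divides both $u$ and $v_\eta$, and let $\rho_u$ be defined on $[0,b]$, with $b>s$. Let $N$ be a prime with $N>k_\eta$, $N>\|v_\eta\|$ and $a+b/N<1$. Then every path $\theta$ such that
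\[
\theta(t)=\eta(t)\quad(0\leq t\leq a),\qquad\theta(1-t)=\rho_u(Nt)\quad(0\leq t\leq b/N)
\]
is rigid.
\end{lemma}
\begin{proof}
Suppose not, and write $\theta=\mu\alpha$ as in \eqref{eq:fold}. Since $\alpha(0)=\alpha(1)=0$, Lemma~\ref{l:first-exit}(b) applies, with the same $\mu$, both to $\theta$ and to its reverse $\bar\theta(t)\df\theta(1-t)$. We have
\[
k_\theta=k_\eta,\qquad v_\theta=v_\eta,\qquad k_{\bar\theta}\in\{1,N\},\qquad v_{\bar\theta}=Nu.
\]
Thus $k_\mu$ divides both $k_\eta$ and $N$. So $k_\mu=1$, and $v_\mu$ is an exit by Lemma~\ref{l:first-exit}(a).

Moreover, $v_\mu$ divides both $v_\eta$ and $Nu$. Write $v_\mu=jw$ with $w$ primitive and $j\geq1$. Then $u=j'w$ for a positive integer $j'$, and $j\mid Nj'$. Since $j\leq\|v_\eta\|<N$, we get $j\mid j'$. The exit $v_\mu$ therefore divides both $v_\eta$ and $u$, a contradiction.
\end{proof}

\begin{theorem}\label{t:one}
If $P$ is $\Z$-homeomorphic to an interval $[0,r]$ with $r\in I\cap\Q$, then $U_1(P)$ is unitary. Otherwise it is infinitary.
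\end{theorem}
\begin{proof}
In the first case, a retraction $I\to[0,r]$ from Theorem~\ref{t:retract} yields a greatest element. In the second case, fix an obstructed stem, by Lemma~\ref{l:stem}.

\emph{Every path lies below a maximal one.} By Lemma~\ref{l:finite}, it suffices to put every path $\sigma$ below a rigid one. Suppose that $\sigma$ is not rigid, and write it as in \eqref{eq:fold}. Any path $\theta$ that agrees with $\mu$ on $[0,a]$ satisfies $\sigma=\theta\alpha$.

If $P$ contains an integer point other than $\mu(0)$, Lemma~\ref{l:extension}(b) gives such a $\theta$ ending at that point. This $\theta$ is rigid.

Otherwise $\mu(0)=o$. Choose a rational point $y\in P\setminus S$, and a rational $a'\in(a,1)$ with $\den y\mid\den a'$. By Lemma~\ref{l:extension}(b), there is a $\Z$-map $\eta\colon[0,a']\to P$ that agrees with $\mu$ on $[0,a]$ and satisfies $\eta(a')=y$. Since the stem is obstructed, we can choose $u$, $b$ and $N$ for $\eta$ as in Lemma~\ref{l:rigid}. A second application of Lemma~\ref{l:extension}(b) provides a path $\theta$ with the two prescribed ends. It is rigid and more general than $\sigma$.

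\emph{There are infinitely many maximal paths.} Fix an exit $v$, and an exit $u$ such that no exit divides both. For rational $b\in(s,1)$ close enough to $s$, put
\[
P_b\df\rho_v([0,b])\cup\rho_u([0,b]).
\]
These polyhedra increase strictly with $b$. They are exact, because $[0,b]^*=[0,b]$.

Let $\eta$ be the restriction of $\rho_v$ to $[0,b]$, so that $v_\eta=v$, and take a large prime $N$. Lemma~\ref{l:extension}(b), applied to $P_b$ in place of $P$, gives a path $\theta_b$ inside $P_b$ with the two ends prescribed in Lemma~\ref{l:rigid}. Its image is exactly $P_b$, and it is rigid as a path in $P$. By Lemma~\ref{l:finite}, some maximal element of $U_1(P)$ has image $P_b$. Paths with different images are not equivalent.
\end{proof}

\section{Squeezing and approximate lifts}\label{s:squeeze}

The first lemma is a counterpart of the squeezing results in \cite[Section~4]{AS}. Those concern real-valued maps and bend a face on the boundary of the cube. Here we slide points along whole lines, which lets us start from a degenerate simplex anywhere in the cube.

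\begin{lemma}[Squeezing lemma]\label{l:squeeze}
Let $n\geq2$, and let $\sigma\colon I^n\to P$ be a $\Z$-map with an infinite fibre. Then $\sigma=\sigma'\alpha$ for a $\Z$-map $\sigma'\colon I^n\to P$ and a non-surjective $\Z$-map $\alpha\colon I^n\to I^n$.
\end{lemma}
\begin{proof}
There is an $n$-simplex $T\seq I^n$ on which $\sigma$ is affine and not injective. The kernel of its linear part contains a primitive integer vector. After a change of coordinates in $\mathrm{GL}_n(\Z)$, the cube becomes a convex polytope $Q\seq\R^{n-1}\times\R$, and $\sigma(x,t)$ is independent of $t$ on $T$.

Since $n\geq2$, the interior of $T$ has a point $(x_0,t_0)$ such that $x_0$ has an irrational coordinate. The values at $x_0$ of the affine functions with integer coefficients are dense in $\R$. Choose such a function $g$ with $(x_0,g(x_0))$ in the interior of $T$. Choose $\delta>0$ and a neighbourhood $V$ of $x_0$ such that $(x,t)\in T$ whenever $x\in V$ and $g(x)-2\delta\leq t\leq g(x)$.

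Choose an integer affine function $h_0$ with $0<h_0(x_0)<\delta$. Shrink $V$ to a rational box $\{h_1\geq0,\dots,h_l\geq0\}$ on which $h_0<\delta$, where $h_1,\dots,h_l$ are integer affine functions that are positive at $x_0$. Put $h\df\max(0,\min(h_0,\dots,h_l))$. Then $h(x_0)>0$, and
\begin{equation}\label{eq:strip}
h(x)>0\ \text{ and }\ g(x)-2h(x)\leq t\leq g(x)\quad\Longrightarrow\quad(x,t)\in T.
\end{equation}

Define $\Z$-maps on $Q$ by
\begin{align*}
\alpha(x,t)&\df\bigl(x,\ \max(t,\min(t+h(x),\,g(x)))\bigr),\\
\beta(x,t)&\df\bigl(x,\ \min(t,\max(t-h(x),\,2t-g(x)))\bigr).
\end{align*}
The map $\alpha$ moves $(x,t)$ only if $h(x)>0$ and $t<g(x)$. In that case it moves it upwards, and not beyond $(x,g(x))\in T$. So $\alpha(Q)\seq Q$ by convexity, and the lowest point of $Q$ above $x_0$ is not in $\alpha(Q)$.

If $h(x)=0$, or $t\geq g(x)$, or $t\leq g(x)-2h(x)$, the formulas give $\beta\alpha(x,t)=(x,t)$. In the remaining case, $(x,t)$ and $\beta\alpha(x,t)$ both satisfy the hypothesis of \eqref{eq:strip}, so they lie on one vertical line in $T$. Hence $\beta\alpha(Q)\seq Q$ and $\sigma\beta\alpha=\sigma$.

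Return to the original coordinates. Put $\sigma'\df\sigma r\beta$, where $r\colon\R^n\to I^n$ truncates each coordinate to $[0,1]$.
\end{proof}

We shall fill the free space with an approximation of an arbitrary continuous map.

\begin{lemma}\label{l:approximation}
Let $C$ be a polyhedron, $f\colon C\to P$ a continuous map, and $\eps>0$. There are a rational polyhedron $A$, a homeomorphism $g\colon C\to A$ and a $\Z$-map $\eta\colon A\to P$ with $\|\eta g-f\|<\eps$.

Suppose, in addition, that $f$ has a constant integer value on a subpolyhedron $C_0$. Then we can arrange that $\eta g$ is homotopic to $f$ relative to $C_0$, and that $g(C_0)$ has a triangulation with integer vertices.
\end{lemma}
\begin{proof}
Take a regular triangulation $\nabla$ of $P$ of mesh less than $\eps$. Take a simplicial approximation $\phi\colon K\to\nabla$ of $f$, where $K$ triangulates $C$ and has $C_0$ as a subcomplex. Put $A\df K^\phi$ and $\eta\df\widehat\phi$, and let $g$ be the simplicial identification of $C$ with $A$.

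An integer point of $P$ is a vertex of $\nabla$. So $\phi$ agrees with $f$ on $C_0$, and the straight-line homotopy from $f$ to $\eta g$ is constant there. The vertices of $C_0$ have integer labels, and are therefore placed at integer points.
\end{proof}

\begin{definition}
A $\Z$-map $\sigma\colon I^k\to P$ \word{lifts} a polyhedron $C$ if, for every continuous $f\colon C\to P$ and every $\eps>0$, there is a continuous $h\colon C\to I^k$ with $\|\sigma h-f\|<\eps$.
\end{definition}

\begin{lemma}\label{l:maximal-lifts}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item A maximal element of $U_{\aleph_0}(P)$ lifts every contractible polyhedron.
\item Let $2\leq n<\aleph_0$. If $\sigma\colon I^n\to P$ is maximal in $U_n(P)$ and has an infinite fibre, then it lifts $I^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts, given $f$ and $\eps$, take $A$, $g$ and $\eta$ from Lemma~\ref{l:approximation}. Note that $A$ is contractible.

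(a) Let $\sigma$ be maximal. By Lemma~\ref{l:extension}(a), we have $\sigma=\Theta\beta_1$ and $\eta=\Theta\beta_2$ for some $\Theta\colon I^M\to P$. By maximality, $\Theta=\sigma\alpha'$ for some $\Z$-map $\alpha'$. Take $h\df\alpha'\beta_2g$.

(b) Write $\sigma=\sigma'\alpha$ as in Lemma~\ref{l:squeeze}. By Lemma~\ref{l:extension}(a), we have $\sigma'=\Theta\beta_1$ and $\eta=\Theta\beta_2$ for some $\Theta\colon I^M\to P$. Choose $\delta>0$ such that $\|y-y'\|<2\delta$ implies $\|\Theta(y)-\Theta(y')\|<\eps$.

The set $I^n\setminus\alpha(I^n)$ is non-empty and open in $I^n$, and only finitely many points of $I^n$ have denominator at most $1/\delta$. So this set contains a rational $n$-dimensional box $D$ with no such point. Fix a homeomorphism $\kappa\colon I^n\to D$, and put $G\df\beta_2g\kappa^{-1}\colon D\to I^M$.

Take a regular triangulation of $D$ on whose simplices $G$ varies by less than $\delta$. At each vertex $v$, round the coordinates of $G(v)$ down to multiples of $1/\den v$. By Lemma~\ref{l:standard}(b), this defines a $\Z$-map $\gamma\colon D\to I^M$, and $\|\gamma-G\|<2\delta$.

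By Lemma~\ref{l:standard}(e), some $\Z$-map $\beta\colon I^n\to I^M$ agrees with $\beta_1$ on $\alpha(I^n)$ and with $\gamma$ on $D$. Put $\theta\df\Theta\beta$. Then $\theta\alpha=\sigma$ and $\|\theta\kappa-f\|<2\eps$. By maximality, $\theta=\sigma\alpha'$ for some $\Z$-map $\alpha'$. Hence $h\df\alpha'\kappa$ satisfies $\|\sigma h-f\|<2\eps$.
\end{proof}

It remains to deal with unifiers that cannot be squeezed because their fibres are finite. Let $\wt P$ denote the universal cover of $P$. We shall use the following observation more than once:
\begin{equation}\label{eq:euler}
\text{if $\pi_1(P)$ is finite and $\wt P$ is rationally acyclic, then $P=\wt P$.}
\end{equation}
Indeed, Euler characteristics give $1=\chi(\wt P)=|\pi_1(P)|\,\chi(P)$.

\begin{lemma}\label{l:finite-fibres}
Let $n\geq2$. Suppose that every $\Z$-map $I^n\to P$ lies below a $\Z$-map $I^n\to P$ with finite fibres. Then $\dim P\leq n$ and $P$ is contractible.
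\end{lemma}
\begin{proof}
If $\tau=\sigma\alpha$ and $\sigma$ has finite fibres, then $\alpha$ is constant on each connected set on which $\tau$ is constant. We use this in two ways.

\smallskip
\noindent\textbf{Claim 1.} For every $q\geq1$, at most $(q+1)^n$ points of $\wt P$ lie over points whose denominator divides $q$.
\smallskip

Let $p_1,\dots,p_l$ be distinct points of this kind. Choose an edge path with a labelling in $P$, one of whose lifts to $\wt P$ passes through all the $p_i$ at vertices. Realising it gives a contractible rational polyhedron $A$, a $\Z$-map $\eta\colon A\to P$, a lift $\wt\eta\colon A\to\wt P$, and points $a_i\in A$ with $\wt\eta(a_i)=p_i$ and $\den a_i\mid q$. Write $\eta=\Theta\beta$ by Lemma~\ref{l:extension}(a). Choose the lift $\wt\Theta\colon I^M\to\wt P$ of $\Theta$ with $\wt\Theta\beta=\wt\eta$.

Take pairwise disjoint non-degenerate rational segments $J_1,\dots,J_l$ in the set $\{1/q\}\times I\times\{0\}^{n-2}$. The linear map $x\mapsto qx_1\beta(a_i)$ has integer coefficients and takes the constant value $\beta(a_i)$ on $J_i$. So there is a $\Z$-map $\gamma\colon I^n\to I^M$ with $\gamma(J_i)=\{\beta(a_i)\}$ for all $i$.

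By hypothesis, $\Theta\gamma=\sigma\alpha$ for some $\sigma$ with finite fibres. Then $\alpha(J_i)$ is a single point $z_i$. The segment $J_i$ contains points of denominator $qq'$ for all large primes $q'$, so $\den z_i\mid q$. Choose the lift $\wt\sigma$ of $\sigma$ with $\wt\sigma\alpha=\wt\Theta\gamma$. Then $\wt\sigma(z_i)=p_i$, so the $z_i$ are distinct. As $I^n$ has $(q+1)^n$ points of denominator dividing $q$, the claim follows.

Taking $q=1$ shows that $\pi_1(P)$ is finite. Next, let $v_0,\dots,v_d$ span a rational $d$-simplex in $P$, and put $D\df\prod\den v_i$. Consider the points $\sum(t_i/t)v_i$, where the $t_i$ are non-negative integers with sum $t$. Their denominators divide $tD$. So $\binom{t+d}{d}\leq(tD+1)^n$ for all $t\geq1$, and hence $d\leq n$.

\smallskip
\noindent\textbf{Claim 2.} $\pi_j(P)=0$ for $2\leq j\leq n$.
\smallskip

Let $o\in P$ be an integer point, and let $f\colon(I^j,\partial I^j)\to(P,o)$ be continuous. Apply Lemma~\ref{l:approximation} with $C_0=\partial I^j$, put $A_0\df g(\partial I^j)$, and write $\eta=\Theta\beta$ by Lemma~\ref{l:extension}(a).

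Let $g'\colon\partial I^j\to A_0$ be a simplicial approximation of $g|_{\partial I^j}$, defined on a fine regular triangulation. It is a $\Z$-map, because the vertices of $A_0$ are integer points. Extend $\beta g'$ to a $\Z$-map $\gamma\colon I^j\to I^M$.

On $\partial I^j$, the maps $\beta g$ and $\gamma$ are homotopic within $\beta(A_0)\seq\Theta^{-1}(o)$. Since $I^M$ is convex, this homotopy extends to one from $\beta g$ to $\gamma$ on $I^j$. Thus the $\Z$-map $\Theta\gamma$ represents the class of $f$.

Apply the hypothesis to the composite of $\Theta\gamma$ with the projection $I^n\to I^j$. We obtain $\Theta\gamma=\sigma\alpha$, where $\alpha\colon I^j\to I^n$ and $\sigma$ has finite fibres. As $\partial I^j$ is connected, $\alpha$ is constant on it. So the class of $f$ comes from $\pi_j(I^n)=0$. This proves the claim.

\smallskip
Now $\wt P$ is an $n$-connected complex of dimension at most $n$. It is contractible by the theorems of Hurewicz and Whitehead, and $P=\wt P$ by \eqref{eq:euler}.
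\end{proof}

\section{Loop spaces and the type of a problem}\label{s:loops}

We now show that the lifting property severely restricts the topology of $P$. Write $\Omega P$ for the space of based loops in $P$. For background in algebraic topology, see \cite{Hat}.

\begin{lemma}\label{l:loops}
Let $\sigma\colon I^k\to P$ be a surjective $\Z$-map, and put $d\df\dim P$. There is a polyhedron $F$ of dimension at most $k-d$ with the following property. If $\sigma$ lifts a contractible polyhedron $C$, and $Z\seq C$ is a subpolyhedron, then every continuous map $Z\to\Omega P$ factors through $F$ up to homotopy.
\end{lemma}
\begin{proof}
Triangulate $I^k$ and $P$ so that $\sigma$ is simplicial \cite[Chapter~2]{RS}. Let $O$ be the relative interior of a $d$-simplex of $P$; it is open in $P$. Let $p$ be its barycentre, and put $W\df\sigma^{-1}(O)$ and $F\df\sigma^{-1}(p)$.

A simplex $R$ that meets $W$ is the join of its faces $R_0,\dots,R_d$ over the vertices of $\overline O$, and $R\cap W\cong R_0\times\dots\times R_d\times O$. These identifications are compatible with faces. Hence $W\cong F\times O$ and $\dim F\leq k-d$. In particular, $W$ is homotopy equivalent to $F$.

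Let $\mathcal E$ be the contractible space of continuous paths in $P$ starting at $p$, and let $\pi\colon\mathcal E\to P$ be the endpoint fibration. Since $O$ is contractible, the inclusion of $\Omega P=\pi^{-1}(p)$ in $\Pi\df\pi^{-1}(O)$ is a homotopy equivalence.

A map $f\colon Z\to\Omega P$ extends to a map $f_0\colon C\to\mathcal E$. Choose $h\colon C\to I^k$ with $\sigma h$ very close to $\pi f_0$. Since $P$ is a retract of a neighbourhood in $\R^m$, there is then a homotopy from $\pi f_0$ to $\sigma h$ that keeps $Z$ inside $O$. Lift it to a homotopy from $f_0$ to a map $f_1\colon C\to\mathcal E$. Then $\pi f_1=\sigma h$, $h(Z)\seq W$, and $f$ is homotopic in $\Pi$ to $f_1|_Z$.

Fix $x\in C$. As $I^k$ is contractible, $\sigma$ has a lift $\wt\sigma\colon I^k\to\mathcal E$ with $\wt\sigma(h(x))=f_1(x)$. The maps $f_1$ and $\wt\sigma h$ are lifts of $\sigma h$ that agree at $x$.

The subcomplex $(C\times\{0,1\})\cup(\{x\}\times I)$ is contractible, so it is a deformation retract of $C\times I$. By the lifting property of $\pi$, the two lifts are therefore homotopic through lifts of $\sigma h$. Restricting to $Z$, we see that $f$ is homotopic in $\Pi$ to the composite
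\[
Z\xrightarrow{\ h\ }W\xrightarrow{\ \wt\sigma\ }\Pi.\qedhere
\]
\end{proof}

The next lemma is essentially due to Serre \cite[Chapter~IV]{Ser}. We include the proof for the sake of the bounds.

\begin{lemma}\label{l:serre}
Let $Y$ be a simply connected finite complex of dimension $d\leq k$, and let $\F$ be a field over which $Y$ is not acyclic. Then $H_j(\Omega Y;\F)\neq0$ for some $j$ with $k-d<j\leq k-1$.
\end{lemma}
\begin{proof}
Let $e$ be the largest degree with $H_e(Y;\F)\neq0$, so that $2\leq e\leq d$. Let $b$ be the largest degree not exceeding $k-d$ with $H_b(\Omega Y;\F)\neq0$.

In the Serre spectral sequence of the path fibration, the group $E^2_{e,b}=H_e(Y;\F)\otimes H_b(\Omega Y;\F)$ is non-zero and receives no differential. The total space is contractible, so some differential $E^r_{e,b}\to E^r_{e-r,b+r-1}$ with $2\leq r\leq e$ is non-zero.

Put $j\df b+r-1$. Then $H_j(\Omega Y;\F)\neq0$ and $b<j\leq k-1$. By the choice of $b$, we have $j>k-d$.
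\end{proof}

We also use the following consequence of the Milnor--Moore theorem \cite[Appendix]{MM}. If $Y$ is a simply connected finite complex, then the Pontryagin algebra $H_*(\Omega Y;\Q)$ is generated by the images of the Hurewicz homomorphisms. Thus, for $j\geq1$, the space $H_j(\Omega Y;\Q)$ is spanned by images of fundamental classes of $j$-dimensional products of spheres.

\begin{theorem}\label{t:topology}
Let $\sigma\colon I^k\to P$ be a $\Z$-map.
\begin{enumerate}[\upshape(a)]
\item If $\sigma$ lifts every contractible polyhedron, then $P$ is contractible.
\item If $k\geq1$ and $\sigma$ lifts $I^k$, then $\dim P\leq k$, and $P$ is simply connected and rationally acyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases, lifting constant maps shows that $\sigma$ has dense image. So $\sigma$ is surjective, and $d\df\dim P\leq k$. Let $F$ be as in Lemma~\ref{l:loops}.

Taking $Z$ to be a finite subset of a cube shows that $\Omega P$ has no more path components than $F$. Hence $\pi_1(P)$ is finite, and $\wt P$ is a finite complex of dimension $d$. We identify $\Omega\wt P$ with the path component of the constant loop in $\Omega P$.

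(a) Suppose that $\wt P$ is not acyclic over some field $\F$. By Lemma~\ref{l:serre}, there is a non-zero class in $H_j(\Omega\wt P;\F)$ for some $j>k-d$. It comes from a map $Z\to\Omega\wt P$ defined on a polyhedron $Z$. By Lemma~\ref{l:loops}, applied with $C$ the cone over $Z$, this map factors through $F$ up to homotopy. This is impossible, because $H_j(F;\F)=0$.

So $\wt P$ is acyclic over every field, and hence over $\Z$. Being simply connected, it is contractible. By \eqref{eq:euler}, so is $P$.

(b) Suppose that $\wt P$ is not rationally acyclic. By Lemma~\ref{l:serre} and the Milnor--Moore theorem, there are a product of spheres $Z$ of dimension $j$, with $k-d<j\leq k-1$, and a map $Z\to\Omega\wt P$ that is non-zero on $H_j(-;\Q)$.

For each $a$, the product $S^a\times I$ embeds piecewise linearly in $I^{a+1}$, as a collar of the boundary. By induction on the number of factors, $Z\times I$ embeds piecewise linearly in $I^{j+1}$. So we may regard $Z$ as a subpolyhedron of $I^k$. Lemma~\ref{l:loops} with $C=I^k$ gives the same contradiction as before. Hence $\wt P$ is rationally acyclic, and $P=\wt P$ by \eqref{eq:euler}.
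\end{proof}

We can now assemble the proof of the result stated in Section~\ref{s:introduction}.

\begin{proof}[Proof of the Main Result]
By Lemma~\ref{l:components}, a problem is nullary if and only if some $U_n(P_i)$ is nullary. Its maximal unifiers are those of the sets $U_n(P_i)$, taken together. It therefore suffices to treat one exact polyhedron $P\seq I^m$.

Item (1) follows from Theorem~\ref{t:one}. In particular, no problem is nullary for $n=1$. The problem \eqref{eq:problem} is infinitary, since $\B$ is exact and is not an interval. Hence the $(m,1)$-type is infinitary for every $m\geq2$.

If $P$ is contractible and $n\geq m$, then $U_n(P)$ is unitary by Theorem~\ref{t:retract}. This gives the first half of (2) and of (3).

For the second half of (2), suppose that $U_n(P)$ is not nullary. We must show that $\dim P\leq n$ and that $P$ is simply connected and rationally acyclic. If some maximal element $I^n\to P$ has an infinite fibre, this follows from Lemma~\ref{l:maximal-lifts}(b) and Theorem~\ref{t:topology}(b). Otherwise every $\Z$-map $I^n\to P$ lies below one with finite fibres, and Lemma~\ref{l:finite-fibres} applies.

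For the second half of (3), suppose that $P$ is not contractible. By Lemma~\ref{l:maximal-lifts}(a) and Theorem~\ref{t:topology}(a), the non-empty set $U_{\aleph_0}(P)$ has no maximal element at all.
\end{proof}

We close with two consequences.

\begin{corollary}\label{c:four}
Let $m\leq4$ and $\max\{2,m\}\leq n\leq\aleph_0$. A unifiable problem in $m$ variables is unitary or finitary if all its exact components are contractible, and nullary otherwise. In particular, its type does not depend on $n$ in this range.
\end{corollary}
\begin{proof}
By the Main Result, it suffices to show that a simply connected, rationally acyclic polyhedron $P\seq\R^4$ is contractible. By Alexander duality, $H_2(P;\Z)$ and $H_3(P;\Z)$ are reduced cohomology groups of $S^4\setminus P$ in degrees $1$ and $0$. They are therefore torsion-free, and so they vanish. The higher homology groups vanish as well. Thus $P$ is simply connected and acyclic.
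\end{proof}

\begin{corollary}\label{c:undecidable}
With no bound on the number of variables, it is undecidable whether a given unification problem of {\L}ukasiewicz logic has a most general unifier.
\end{corollary}
\begin{proof}
Given a finite simplicial complex $K$ on $\{1,\dots,m\}$, consider the equations
\[
x_1\oplus\dots\oplus x_m\approx1,\qquad (x_1\oplus\dots\oplus x_i)\odot x_{i+1}\approx0\quad(1\leq i<m),
\]
together with $\bigwedge_{i\in G}x_i\approx0$ for each non-empty set $G$ of vertices that is not a simplex of $K$. Their models form the realisation of $K$ with vertices $e_1,\dots,e_m$. Its exact components are its connected components. By item (3) of the Main Result, the problem has a most general unifier if and only if $K$ is contractible. Contractibility of finite complexes is undecidable, as a consequence of work of Novikov; see the appendix of \cite{Tan}.
\end{proof}

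\end{document}
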